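\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\Tr}{\mathbf{Tr}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathrm P}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}

\title{Robust integral operator estimates without a trace condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the spectrum of a kernel integral operator from a heavy-tailed sample containing outliers. Bounds deduced from robust Gram operator estimates require a sample size larger than the ratio of the trace to the operator norm. We show that the trace plays no role. Under a kurtosis assumption alone, a single estimator recovers each eigenvalue $\lambda_j$ with an error of order $(\sum_i\min\{\lambda_i,\lambda_j\}^2/n)^{1/2}$, plus a sub-Gaussian deviation term and a contamination term, both proportional to $\lambda_j$. The bound has no extra logarithmic factor and is minimax optimal in all its parameters. It applies to operators that are not trace class and, for the absolute values of the eigenvalues, to indefinite kernels. Eigenfunctions can be estimated at the corresponding rate when the outliers are oblivious. In contrast, we prove that a vanishing fraction of adaptive outliers can make the eigenfunctions impossible to estimate.
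\end{abstract}

\tableofcontents

\section{Introduction}

Kernel principal component analysis and spectral clustering rely on the spectral decomposition of the operator
\[
Lf(x)=\int k(x,y)f(y)\,\mathrm d\PP(y),\qquad f\in L^2(\PP),
\]
where the symmetric kernel $k$ is known and the distribution $\PP$ is accessible only through a sample. We write $\lambda_1\ge\lambda_2\ge\dots$ for the absolute values of the eigenvalues of $L$, completed by zeros if the rank is finite. When $k(x,y)=\langle\phi(x),\phi(y)\rangle$, these are also the eigenvalues of the Gram operator $G=\E[\phi(X)\otimes\phi(X)]$.

The robust theory of this problem has been developed through the estimation of $G$. Assuming that all linear forms in $\phi(X)$ have kurtosis at most $\kappa$, Giulini \cite{Giulini,GiuliniPCA} constructs an estimator whose error on $\lambda_j$ has the complexity term $(\kappa\lambda_j\Tr(G)/n)^{1/2}$. After further progress in \cite{CG,MZ}, Abdalla and Zhivotovskiy \cite{AZ} and Oliveira and Rico \cite{OR} obtained
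\begin{equation}\label{eq:known}
\|\widehat G-G\|\le C(\kappa)\,\lambda_1\sqrt{\frac{\Tr(G)/\lambda_1+t+q}{n}}
\end{equation}
with probability $1-e^{-t}$, when $q$ observations are replaced by an adversary and the right-hand side is a small multiple of $\lambda_1$. An extension to tensors is given in \cite{ORT}. Ostrovskii and Rudi \cite{OsR} prove relative bounds at a level $\tau$, in which the complexity is the number of degrees of freedom $\sum_i\lambda_i/(\lambda_i+\tau)$ multiplied by a logarithmic factor. All these results need the trace to be small compared with $n\lambda_1$, and \eqref{eq:known} cannot be improved as a bound on $G$.

Yet the spectral methods do not ask for $G$, and there are reasons to think that the trace is foreign to them. Koltchinskii and Gin\'e \cite{KG} show that the spectrum of the kernel matrix with its diagonal removed is consistent for every square integrable kernel. Diagonal deletion is analysed for sub-Gaussian signal plus noise models in \cite{AFW}. For spiked covariance models, Yata and Aoshima \cite{YA} avoid the diagonal by splitting the sample in two and taking the singular values of the matrix of cross inner products. Relative bounds for empirical spectra are proved in \cite{Araya,JW,BS,SW} under various conditions on the eigenvalues and eigenfunctions. The estimators in these works are not protected against outliers.

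In this paper we determine the optimal accuracy for the spectrum under the kurtosis assumption alone. Put
\begin{equation}\label{eq:h}
h_j^2=\sum_{i\ge1}\min\{\lambda_i,\lambda_j\}^2=j\lambda_j^2+\sum_{i>j}\lambda_i^2 .
\end{equation}
Our main result, Proposition \ref{prop:main}, gives an estimator that depends only on $\kappa$ and satisfies, with probability at least $1-4e^{-t}$,
\begin{equation}\label{eq:intro}
|\widehat\lambda_j-\lambda_j|\le C\sqrt{\frac{\kappa}{n}}\Bigl(h_j+\lambda_j\sqrt{t+q}\Bigr)\qquad\text{for all }j\ge1 .
\end{equation}
The constant is absolute, and no spectral gap is assumed. We always have $h_j^2\le\lambda_j\sum_i\lambda_i$, and $h_j$ remains finite when this sum diverges. For instance, the norm of a Gram matrix can be estimated from about $\kappa\Tr(G^2)/\lambda_1^2$ observations, however large $\Tr(G)/\lambda_1$ may be.

The estimator is a trimmed version of the cross matrix of \cite{YA}. Its analysis uses one reweighting inequality twice. The first application is to the functions $k(\cdot,Y)\in L^2(\PP)$, whose Gram operator is $L^2$. The second is to the rows of the cross matrix. The geometry of $L^2(\PP)$ is unknown, but the minimization that defines the estimator does not have to know it.

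Section \ref{sec:gram} contains the reweighting inequality. Eigenvalues are treated in section \ref{sec:val} and eigenfunctions in section \ref{sec:fun}. In section \ref{sec:low} we show that \eqref{eq:intro} is optimal and that, for eigenfunctions, adaptive outliers are strictly more harmful than oblivious ones. The longer proofs are collected in section \ref{sec:proofs}. As in \cite{AZ,OR}, the results are statistical: we do not claim that the estimators can be computed in polynomial time.

\medskip\noindent
Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. For self-adjoint operators, $\pm A\preceq A'$ means $-A'\preceq A\preceq A'$, and a scalar stands for the corresponding multiple of the identity. The decreasing eigenvalues of a compact operator $A\succeq0$ are $\mu_j(A)$, and the singular values of a matrix $K$ are $s_j(K)$. We use the weights
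\[
\W_M=\Bigl\{w\in[0,1]^n:\ \sum_{i=1}^n(1-w_i)\le M\Bigr\},
\]
and we put $D_w=\mathrm{diag}(w)$ and $\delta_m=\sqrt{\kappa m/n}$.

\section{The Gram operator}\label{sec:gram}

Let $Z,Z_1,\dots,Z_n$ be i.i.d.\ vectors in a separable Hilbert space $\mathcal H$, with $\E\|Z\|^2<\infty$ and Gram operator $S=\E[Z\otimes Z]$. In this section we assume that, for some $\kappa\ge1$,
\begin{equation}\label{eq:kurt}
\E\langle\theta,Z\rangle^4\le\kappa\,\bigl(\E\langle\theta,Z\rangle^2\bigr)^2,\qquad\theta\in\mathcal H.
\end{equation}
This property is preserved by bounded linear maps. By Minkowski's inequality it implies $\E\|Z\|^4\le\kappa\Tr(S)^2$. We start in finite dimension, with a bound that is uniform over all positive matrices of unit trace.

\begin{prop}\label{prop:pac}
Assume that $\mathcal H=\R^d$, $S\preceq 1$ and $\Tr(S)\le m$, where $m\ge1$. Put $\alpha=\sqrt{m/(\kappa n)}$. With probability at least $1-2e^{-m}$, for every $A\succeq0$ with $\Tr(A)=1$ there is $J\subset\{1,\dots,n\}$ such that $\alpha\langle Z_i,AZ_i\rangle\le1$ for $i\in J$ and
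\[
\alpha\,\Bigl|\sum_{i\in J}\langle Z_i,AZ_i\rangle-n\Tr(AS)\Bigr|+\frac{n-|J|}{2}\le Cm .
\]
\end{prop}

The proof, in section \ref{pf:pac}, follows the PAC-Bayesian method of \cite{Catoni,Giulini}, including the recentering of the perturbed square used in \cite{Giulini}. Here the matrix $A$ is placed in the covariance of the Gaussian posterior.

As the bound is free of $d$, it has consequences in any separable Hilbert space. Write
\[
S_w=\frac1n\sum_{i=1}^nw_i\,Z_i\otimes Z_i ,
\]
and let $\bar S$ be the empirical operator, for which all weights equal one.

\begin{prop}\label{prop:stab}
There is an absolute integer $B\ge1$ with the following property. Let $\rho>0$ and let $m\ge1$ be an integer such that $\Tr\bigl(S(S+\rho)^{-1}\bigr)\le m$ and $\delta_m\le1$. With probability at least $1-4e^{-m}$,
\begin{itemize}
\item[(a)] $S_w\succeq S-(B+M/m)\,\delta_m(S+\rho)$ for every $M\ge0$ and every $w\in\W_M$;
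\item[(b)] $S_{w^*}\preceq S+B\delta_m(S+\rho)$ for some $w^*\in\W_{Bm}$;
\item[(c)] $\sum_{i>5m}\mu_i(\bar S)\le 6m\rho$.
\end{itemize}
\end{prop}

This is proved in section \ref{pf:stab}. Passing from trimming in each direction to a single vector of weights, by duality and Gaussian randomization, is an idea from robust mean estimation \cite{DL,DKP}.

Only the existence of $w^*$ is needed for the eigenvalues. For the eigenfunctions we have to find good weights, knowing the inner products of the observations only roughly. The next lemma, proved in section \ref{pf:sel}, does this by comparing reweightings with one another, in the spirit of the resilience criterion of \cite{SCV}.

\begin{lem}\label{lem:sel}
Let $F:\R^n\to\mathcal H$ be linear, $\rho>0$, $M\ge0$ and $0<\eta\le1/10$. Assume that
\[
FD_wF^*\succeq S-\eta(S+\rho)\ \text{ for all }w\in\W_M,\qquad
FD_{w^*}F^*\preceq S+\eta(S+\rho)\ \text{ for some }w^*\in\W_M .
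\]
Let $\Omega$ be a symmetric matrix with $\frac12F^*F\preceq\Omega\preceq2(F^*F+\eta^2\rho)$. Call $w\in\W_M$ admissible if
\begin{equation}\label{eq:adm}
\Omega^{1/2}\bigl(D_w-(1+5\eta)D_{w'}\bigr)\Omega^{1/2}\preceq12\eta\rho\qquad\text{for all }w'\in\W_M .
\end{equation}
Then $w^*$ is admissible, and every admissible $w$ satisfies $\pm(FD_wF^*-S)\preceq26\eta(S+\rho)$.
\end{lem}

The admissible set is compact and convex. We always select its element of least Euclidean norm, and take $w=0$ if it is empty. From now on $B'=2B+2$.

\begin{cor}\label{cor:gram}
In the setting of Proposition \ref{prop:stab}, assume that $B'\delta_m\le1/10$ and that at most $m$ of the $Z_i$ are replaced by arbitrary vectors. There is an estimator $\widehat S\succeq0$, depending on $(\kappa,\rho,m)$, such that with probability at least $1-4e^{-m}$, for all such replacements,
\[
\pm(\widehat S-S)\preceq26B'\delta_m(S+\rho).
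\]
\end{cor}

\begin{proof}
Let $Fe_i=n^{-1/2}\widetilde Z_i$, where $\widetilde Z_i$ are the observed vectors and $e_i$ is the canonical basis. Setting the weights of the outliers to zero decreases $FD_wF^*$ and maps $\W_M$ into $\W_{M+m}$. Hence (a) and (b) give the assumptions of Lemma \ref{lem:sel} with $M=(B+1)m$ and $\eta=B'\delta_m$. Select $w$ using $\Omega=F^*F$, and put $\widehat S=FD_wF^*$.
\end{proof}

\section{The eigenvalues}\label{sec:val}

Let $\PP$ be a probability distribution on a countably generated measurable space $\mathcal X$. Let $k$ be a measurable symmetric kernel, square integrable under $\PP\otimes\PP$, whose sections $k_y=k(\cdot,y)$ belong to $L^2(\PP)$. Our only further assumption is that, for a known $\kappa\ge1$,
\begin{equation}\label{eq:K}
\int g^4\,\mathrm d\PP\le\kappa\Bigl(\int g^2\,\mathrm d\PP\Bigr)^2,\qquad g\in\mathrm{span}\{k_y:y\in\mathcal X\}.
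\end{equation}
For the linear kernel $k(x,y)=\langle x,y\rangle$ on a Hilbert space, this is exactly the kurtosis assumption of \cite{Giulini}. By Fatou's lemma, \eqref{eq:K} extends to the closure of the span in $L^2(\PP)$. This closure contains the range of $L$, since $L$ is self-adjoint and vanishes on its orthogonal complement.

For convenience the sample has size $2n$. It consists of i.i.d.\ points $X_1,\dots,X_n,Y_1,\dots,Y_n$ of law $\PP$. We observe $\widetilde X_1,\dots,\widetilde X_n,\widetilde Y_1,\dots,\widetilde Y_n$, which differ from them in at most $q$ positions. Unless stated otherwise, the corruption is \emph{adaptive}: the positions and the new values may depend on the whole sample and on additional randomness.

For $u,w\in[0,1]^n$, consider the weighted cross matrix and its trimmed singular values
\[
K(u,w)=\frac1n\Bigl(\sqrt{u_iw_l}\;k(\widetilde X_i,\widetilde Y_l)\Bigr)_{1\le i,l\le n},
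\qquad
\sigma_j(M)=\min_{u,w\in\W_M}s_j\bigl(K(u,w)\bigr).
\]
The function $M\mapsto\sigma_j(M)$ is non-increasing. For an integer $m\ge1$, put
\[
\tau_m^2=\frac1m\sum_{i>m}\lambda_i^2 .
\]

\begin{prop}\label{prop:core}
There are absolute constants $c_1,C_1>0$ and an absolute integer $B_1\ge1$ such that the following holds for every integer $1\le m\le c_1n/\kappa$. With probability at least $1-2e^{-m}$, for every corruption of at most $m$ points and every $j\le n$,
\begin{align}
\sigma_j(m)^2&\ge\lambda_j^2-C_1\delta_m(\lambda_j^2+\tau_m^2),\label{eq:low}\\
\sigma_j(B_1m)^2&\le\lambda_j^2+C_1\delta_m(\lambda_j^2+\tau_m^2).\label{eq:up}
\end{align}
\end{prop}

The proof is given in section \ref{pf:core}. The best amount of trimming depends on $j$, on the spectrum, on the confidence level and on $q$. We choose it by a penalty. Decreasing $c_1$ if necessary, we may assume that $4C_1\sqrt{c_1}\le1$. Let $n_0=\lfloor c_1n/\kappa\rfloor$ and $n_1=\lfloor n_0/B_1\rfloor$, and define
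\begin{equation}\label{eq:est}
\widehat\lambda_j=
\begin{cases}
\displaystyle\min_{M\in\{1,\dots,n_0\}}(1+4C_1\delta_M)\,\sigma_j(M),& j\le n_1,\\
0,& j>n_1 .
\end{cases}
\end{equation}
We can now state the main result.

\begin{prop}\label{prop:main}
Let $t\ge1$ and let $q\ge0$ be an integer, with $\kappa(t+q)\le cn$. With probability at least $1-4e^{-t}$, for every corruption of at most $q$ points and every $j\ge1$,
\[
|\widehat\lambda_j-\lambda_j|\le C\sqrt{\frac\kappa n}\,\biggl[\Bigl(\sum_{i\ge1}\min\{\lambda_i,\lambda_j\}^2\Bigr)^{1/2}+\lambda_j\sqrt{t+q}\biggr].
\]
\end{prop}

\begin{proof}
Put $m_0=\lceil t\rceil+q$. For $c$ small enough we have $m_0\le n_1$ and $n_1\ge c_1n/(2B_1\kappa)$. We work on the event that Proposition \ref{prop:core} holds for all $m_0\le m\le n_0$. Its complement has probability at most $\sum_{m\ge t}2e^{-m}\le4e^{-t}$.

Assume first that $\lambda_j>0$ and $h_j^2\le n_1\lambda_j^2$. Let $m_j=\max\{m_0,\lceil h_j^2/\lambda_j^2\rceil\}$, so that $j\le m_j\le n_1$. For $m\ge m_j$ we have $\tau_m^2\le h_j^2/m\le\lambda_j^2$. Thus \eqref{eq:low} gives
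\[
\sigma_j(m)\ge(1-2C_1\delta_m)\lambda_j,\qquad m_j\le m\le n_0 .
\]
Since $4C_1\delta_M\le1$, we have $(1+4C_1\delta_M)(1-2C_1\delta_M)\ge1$. The terms of \eqref{eq:est} with $M\ge m_j$ are therefore at least $\lambda_j$. Those with $M<m_j$ are at least $\sigma_j(m_j)\ge(1-2C_1\delta_{m_j})\lambda_j$. On the other hand, by \eqref{eq:up} the term with $M=B_1m_j$ is at most $(1+C\delta_{m_j})\lambda_j$. Hence $|\widehat\lambda_j-\lambda_j|\le C\lambda_j\delta_{m_j}$, which implies the stated bound.

In the remaining case $\lambda_j\le h_j/\sqrt{n_1}$, so it is enough to prove that $\widehat\lambda_j\le Ch_j/\sqrt{n_1}$. This is obvious if $j>n_1$. If $j\le n_1$, then $\tau_{n_1}^2\le h_j^2/n_1$ and it follows from \eqref{eq:up} with $m=n_1$.
\end{proof}

The estimator does not depend on $t$ or $q$. Since $h_j$ is at most the Hilbert--Schmidt norm of $L$, we get in particular a uniform bound.

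\begin{cor}
On the event of Proposition \ref{prop:main},
\[
\sup_{j\ge1}|\widehat\lambda_j-\lambda_j|\le C\sqrt{\frac\kappa n}\Bigl(\|k\|_{L^2(\PP\otimes\PP)}+\lambda_1\sqrt{t+q}\Bigr).
\]
\end{cor}

To compare with \eqref{eq:known}, consider $\lambda_j=j^{-a}$ with $a>1/2$. Then $h_j^2\le\frac{2a}{2a-1}\,j\lambda_j^2$, and the relative error on $\lambda_j$ is of order $\sqrt{\kappa(j+t+q)/n}$. For $a\le1$ the trace and the degrees of freedom of \cite{OsR} are infinite. Such operators do occur under \eqref{eq:K}. Take $\PP$ uniform on $\{-1,1\}^{\mathbb N}$ and $k(x,y)=\sum_jj^{-a}x_jy_j$, with the value $0$ where the series diverges. Then $\kappa=3$.

The classical empirical estimator cannot satisfy such a bound, even for Gaussian data without outliers. The empirical Gram matrix has rank at most $2n$, so the expectation of its norm is at least $\Tr(G)/(2n)$.

\section{The eigenfunctions}\label{sec:fun}

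To embed or cluster new points, we need the eigenfunctions as elements of $L^2(\PP)$. The relevant complexity at a level $\tau>0$ is
\[
d_2(\tau)=\sum_{i\ge1}\frac{\lambda_i^2}{\lambda_i^2+\tau^2}.
\]
Note that $d_2(\lambda_j)\le h_j^2/\lambda_j^2\le2d_2(\lambda_j)$. When $\lambda_j>\lambda_{j+1}$, let $\Pi_j$ be the orthogonal projector onto the eigenfunctions associated with $\lambda_1,\dots,\lambda_j$.

We call the corruption \emph{oblivious} if $(Y_l,\widetilde Y_l)_{l\le n}$ is independent of $(X_i)_{i\le n}$. This holds when there are no outliers, or when the outliers and their positions are chosen independently of the clean sample. It places no restriction on the corruption of the first half.

\begin{prop}\label{prop:fun}
Let $\tau>0$ and let $m\ge1$ be an integer with $\max\{d_2(\tau),q\}\le m\le cn/\kappa$. Assume that the corruption is oblivious. From the observations and $(\kappa,\tau,m)$ one can construct weights $\widehat w\in[0,1]^n$ and functions $\widehat f_1,\dots,\widehat f_n\in\mathrm{span}\{k_{\widetilde Y_l}:l\le n\}$ such that, with probability at least $1-12e^{-m}$,
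\begin{equation}\label{eq:H}
\pm\Bigl(\frac1n\sum_{l=1}^n\widehat w_l\,k_{\widetilde Y_l}\otimes k_{\widetilde Y_l}-L^2\Bigr)\preceq C\sqrt{\frac{\kappa m}n}\,(L^2+\tau^2)
\end{equation}
and, for every $j$ with $\lambda_j\ge\tau$ and $\lambda_j>\lambda_{j+1}$,
\begin{equation}\label{eq:proj}
\Bigl\|\sum_{i=1}^j\widehat f_i\otimes\widehat f_i-\Pi_j\Bigr\|\le C\sqrt{\frac{\kappa m}n}\;\frac{\lambda_j}{\lambda_j-\lambda_{j+1}} .
\end{equation}
All these operators act on $L^2(\PP)$.
\end{prop}

The construction and the proof are in section \ref{pf:fun}. The first half of the sample serves to estimate the inner products in $L^2(\PP)$ of the functions $k_{\widetilde Y_l}$. Lemma \ref{lem:sel} then provides the weights. Only the relative gap enters \eqref{eq:proj}, and there is no dependence on $\lambda_1/\lambda_j$.

\section{Lower bounds}\label{sec:low}

In this section $k$ is the linear kernel on a Euclidean space. The estimators may use the observed vectors themselves, and not only their inner products.

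\begin{prop}\label{prop:lower}
Let $\kappa\ge6$ and $t\ge1$, and let $r\ge j\ge1$ and $q\ge0$ be integers with $\kappa(r+t+q)\le cn$. For every estimator $\widehat\lambda$ there are a distribution $\PP$ on $\R^r$ satisfying \eqref{eq:K}, $\lambda_j>0$ and $h_j^2\le r\lambda_j^2$, and a corruption of at most $q$ points, such that with probability at least $e^{-t}/2$,
\[
|\widehat\lambda-\lambda_j|\ge c\,\lambda_j\sqrt{\frac{\kappa(r+t+q)}n}.
\]
\end{prop}

The proof, in section \ref{pf:lower}, uses standard testing arguments. It shows that, for each $j$, Proposition \ref{prop:main} gives the minimax relative error over the class $h_j^2\le r\lambda_j^2$, up to absolute constants. This is a statement about the class. It does not exclude faster rates under additional assumptions, such as an isolated eigenvalue.

The eigenvalue bound holds under adaptive corruption. One might expect the independence assumption of Proposition \ref{prop:fun} to be an artefact of the proof, but it cannot be removed.

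\begin{prop}\label{prop:sep}
Let $1\le r\le n$ and let $q$ be an integer with $Cn^{3/2}/r\le q\le n$. For $d$ large enough the following holds. For every estimator $\widehat f$, taking as values arbitrary measurable functions on $\R^d$, there are a distribution $\PP$ on $\R^d$ with
\[
\kappa=3,\qquad 1\le\lambda_1\le2,\qquad\lambda_2\le\lambda_1/2,\qquad\sum_i\lambda_i^2\le3r\lambda_1^2,
\]
and an adaptive corruption of at most $q$ points, such that with probability at least $1/2$ the normalized leading eigenfunction $f_1$ satisfies
\[
\min\bigl\{\|\widehat f-f_1\|_{L^2(\PP)},\ \|\widehat f+f_1\|_{L^2(\PP)}\bigr\}\ge1/10 .
\]
\end{prop}

The proof is in section \ref{pf:sep}. Take for example $r=n^{3/4}$ and $q=\lceil Cn^{3/4}\rceil$. Under oblivious corruption, both $\lambda_1$ and $f_1$ can be estimated with error $O(n^{-1/8})$. Under adaptive corruption this remains true for $\lambda_1$, while no estimator of $f_1$ is consistent.

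A separation between the two kinds of adversaries was found by Canonne, Hopkins, Li, Liu and Narayanan \cite{CHLLN} for testing a Gaussian mean. Ours concerns an estimation problem. It compares the two models at the same sample size, so it does not conflict with their equivalence up to a polynomial increase of the sample size \cite{BV}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:pac}}\label{pf:pac}

We use the following PAC-Bayesian inequality \cite{Catoni,Giulini}. Let $f$ be bounded and measurable, and let $\nu$ be a fixed distribution on $\R^d$. With probability at least $1-e^{-m}$, for all distributions $\pi$ on $\R^d$,
\begin{equation}\label{eq:pb}
\sum_{i=1}^n\int f(\theta,Z_i)\,\mathrm d\pi(\theta)\le n\int\log\E e^{f(\theta,Z)}\,\mathrm d\pi(\theta)+\mathcal K(\pi,\nu)+m ,
\end{equation}
where $\mathcal K$ is the Kullback divergence. We take $\nu=\N(0,I/m)$ and $\pi_A=\N(0,A+I/m)$. Then
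\[
\mathcal K(\pi_A,\nu)=\tfrac12\bigl(m\Tr(A)-\log\det(I+mA)\bigr)\le m/2 .
\]
For $\theta,z\in\R^d$ put $s=\alpha\|z\|^2/m$ and $y=\alpha\langle\theta,z\rangle^2-s$. For $\varsigma\in\{-1,1\}$ define
\[
f_\varsigma(\theta,z)=
\begin{cases}
\varsigma\min\{y,1\}+5\min\{y^2,1\},& s\le1,\\
1,& s>1.
\end{cases}
\]

\noindent{\bf Step 1.} We bound the right-hand side of \eqref{eq:pb}. We claim that
\[
e^{f_\varsigma}\le1+\varsigma y+C(y^2+s^2).
\]
If $s\le1$, then $y\ge-1$, so that $|f_\varsigma|\le6\min\{|y|,1\}$ and $e^{f_\varsigma}\le1+f_\varsigma+Cy^2$. Moreover $f_\varsigma\le\varsigma y+6y^2$, because $(y-1)_+\le y^2/4$. If $s>1$, the claim follows from $\varsigma y+y^2\ge-1/4$.

Now take $z=Z$ and let $N(\theta)=\langle\theta,S\theta\rangle$. By \eqref{eq:kurt},
\[
\E y=\alpha\bigl(N(\theta)-\Tr(S)/m\bigr),\qquad \E s^2\le\alpha^2\kappa,\qquad\E y^2\le\alpha^2\kappa\bigl(N(\theta)^2+1\bigr).
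\]
Furthermore $\int N\,\mathrm d\pi_A=\Tr(AS)+\Tr(S)/m\le2$. As $N$ is a positive quadratic form and $\pi_A$ is a centered Gaussian, $\int N^2\,\mathrm d\pi_A\le3(\int N\,\mathrm d\pi_A)^2\le12$. Since $n\alpha^2\kappa=m$, we obtain with probability at least $1-2e^{-m}$, for both signs and all $A$,
\begin{equation}\label{eq:step1}
\sum_{i=1}^n\int f_\varsigma(\theta,Z_i)\,\mathrm d\pi_A(\theta)\le\varsigma\alpha n\Tr(AS)+Cm .
\end{equation}

\noindent{\bf Step 2.} We bound the left-hand side from below. Fix $z$ and put $v=\alpha\langle z,Az\rangle+s$. Under $\pi_A$ the variable $y$ has the law of $vg^2-s$, with $g$ standard normal. Its mean is $\alpha\langle z,Az\rangle$. The event $\{g^2\ge2\}$ has probability greater than $0.15$, and on this event $y\ge v$.

If $v\le1$, then $s\le1$ and
\[
\int(y-1)_+\,\mathrm d\pi_A\le\frac14\int y_+^2\,\mathrm d\pi_A\le\frac34v^2\le5\int\min\{y^2,1\}\,\mathrm d\pi_A .
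\]
Therefore $\int f_\varsigma\,\mathrm d\pi_A\ge\varsigma\alpha\langle z,Az\rangle$.

If $v>1$ and $s\le1$, then $f_\varsigma\ge-1/20$ everywhere and $f_\varsigma\ge4$ on $\{g^2\ge2\}$. Hence $\int f_\varsigma\,\mathrm d\pi_A\ge1/2$. The same bound is trivial when $s>1$.

Let $J$ be the set of indices $i$ such that $v\le1$ for $z=Z_i$. It does not depend on $\varsigma$. Inserting these lower bounds in \eqref{eq:step1}, for the two signs, proves the proposition.\qed

\subsection{Proof of Proposition \ref{prop:stab}}\label{pf:stab}

Put $z_i=(S+\rho)^{-1/2}Z_i$. These vectors satisfy \eqref{eq:kurt}. Their Gram operator $S'=S(S+\rho)^{-1}$ has norm at most $1$ and trace at most $m$. Write $S'_w=\frac1n\sum_iw_iz_i\otimes z_i$, and note that $m/(n\alpha)=\delta_m$.

Assume first that the dimension is finite, and consider the event of Proposition \ref{prop:pac}. For $w\in\W_M$ and any $A$ as in that proposition,
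\[
\sum_{i=1}^nw_i\langle z_i,Az_i\rangle\ge\sum_{i\in J}\langle z_i,Az_i\rangle-\frac M\alpha\ge n\Tr(AS')-\frac{Cm+M}\alpha .
\]
Hence $S'_w\succeq S'-(C+M/m)\delta_m$. Choose $B\ge2C$. The indicator of $J$ then belongs to $\W_{Bm}$, and the minimax theorem gives
\[
\min_{w\in\W_{Bm}}\max_A\Tr\bigl(A(S'_w-S')\bigr)=\max_A\min_{w\in\W_{Bm}}\Tr\bigl(A(S'_w-S')\bigr)\le C\delta_m .
\]
So $S'_{w^*}\preceq S'+C\delta_m$ for some $w^*\in\W_{Bm}$. Conjugating by $(S+\rho)^{1/2}$ yields (a) and (b).

In infinite dimension, apply this to the projections of the $z_i$ onto the first $d$ vectors of an orthonormal basis. With probability at least $1-2e^{-m}$, the two conclusions hold for infinitely many $d$. The projected operators converge in norm, uniformly in $w$, and $\W_{Bm}$ is compact. Both conclusions therefore pass to the limit.

We turn to (c). For i.i.d.\ variables $T_i\in[0,1]$, the Chernoff bound gives $\sum_iT_i\le2n\E T_1+m$ with probability at least $1-e^{-m}$. Let $a_i=\alpha\|z_i\|^2/m$, so that $\E a_i\le\alpha$ and $\E a_i^2\le m/n$. We apply the bound to $\mathbf 1\{a_i>1\}$ and to $\min\{a_i,1\}$. With probability at least $1-2e^{-m}$,
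\[
\#\{i:a_i>1\}\le3m,\qquad\frac1n\sum_{i:\,a_i\le1}\|z_i\|^2\le m(2+\delta_m)\le3m .
\]
The spectral projector $\Pi$ of $S$ on $(\rho,\infty)$ has rank at most $2m$, and $\|(1-\Pi)Z_i\|^2\le2\rho\|z_i\|^2$. Let $Fe_i=n^{-1/2}Z_i$. Replacing $Z_i$ by $\Pi Z_i$ whenever $a_i\le1$ turns $F$ into an operator of rank at most $5m$, at squared Hilbert--Schmidt distance at most $6m\rho$ from $F$. Since $\bar S=FF^*$, the Eckart--Young theorem gives (c).\qed

\subsection{Proof of Lemma \ref{lem:sel}}\label{pf:sel}

We use twice the following elementary fact. If $T$ is a bounded operator with values in $\R^n$ and $zz^\top\preceq TT^*$, then $z=Tx$ for some $x$ of norm at most one. Write $|z|_w^2=z^\top D_wz\le\|z\|^2$.

Let $z=\Omega^{1/2}\theta$ with $\|\theta\|=1$. Since $zz^\top\preceq2(F^*F+\eta^2\rho)$, we can write $z=\sqrt2\,(F^*f+e)$ with $\|f\|\le1$ and $\|e\|^2\le\eta^2\rho$. Put $a=\langle f,Sf\rangle$. For every $w'\in\W_M$,
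\begin{align*}
|F^*f+e|_{w^*}^2&\le(1+\eta)|F^*f|^2_{w^*}+(1+\eta^{-1})\|e\|^2\le(1+\eta)^2a+3\eta\rho,\\
|F^*f+e|_{w'}^2&\ge(1-\eta)|F^*f|^2_{w'}-\eta^{-1}\|e\|^2\ge(1-\eta)^2a-2\eta\rho .
\end{align*}
For $\eta\le1/10$ we have $(1+\eta)^2\le(1+5\eta)(1-\eta)^2$. Hence $|z|^2_{w^*}-(1+5\eta)|z|^2_{w'}\le12\eta\rho$, so $w^*$ is admissible.

Now let $w$ be admissible and $\|f\|=1$. Since $F^*F\preceq2\Omega$, we have $F^*f=\sqrt2\,\Omega^{1/2}\theta$ with $\|\theta\|\le1$. Taking $w'=w^*$ in \eqref{eq:adm}, we get
\[
FD_wF^*\preceq(1+5\eta)FD_{w^*}F^*+24\eta\rho\preceq S+26\eta(S+\rho).
\]
The lower bound on $FD_wF^*$ holds by assumption.\qed

\subsection{Proof of Proposition \ref{prop:core}}\label{pf:core}

Fix $\tau>0$ with $\tau\ge\tau_m$, and write $\delta=\delta_m$.

\medskip\noindent{\bf Step 1.} We apply Proposition \ref{prop:stab} to the vectors $Z_l=k_{Y_l}$ of $L^2(\PP)$. We have $\langle f,Z_l\rangle=(Lf)(Y_l)$. Hence their Gram operator is $L^2$, and \eqref{eq:kurt} follows from \eqref{eq:K}. Moreover
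\[
\Tr\bigl(L^2(L^2+\tau^2)^{-1}\bigr)\le m+\tau^{-2}\sum_{i>m}\lambda_i^2\le2m ,
\]
so we may use the parameters $(\tau^2,2m)$. Let $Fe_l=n^{-1/2}k_{Y_l}$ and $\Gamma=F^*F$. With probability at least $1-4e^{-2m}$,
\begin{equation}\label{eq:col}
\begin{aligned}
FD_wF^*&\succeq(1-C\delta)L^2-C\delta\tau^2&&\text{for all }w\in\W_{2m},\\
FD_{w^*}F^*&\preceq(1+C\delta)L^2+C\delta\tau^2&&\text{for some }w^*\in\W_{2Bm}.
\end{aligned}
\end{equation}
On the same event, (c) gives $\Tr\bigl(\Gamma(\Gamma+\tau^2)^{-1}\bigr)\le10m+12m=22m$.

\medskip\noindent{\bf Step 2.} We condition on a value of $(Y_l)$ in this event. The rows
\[
R_i=n^{-1/2}\bigl(k(X_i,Y_l)\bigr)_{l\le n}\in\R^n
\]
are i.i.d., and $\langle\theta,R_i\rangle=(F\theta)(X_i)$. Their Gram matrix is therefore $\Gamma$, and they satisfy \eqref{eq:kurt}. Put $\Gamma_u=\frac1n\sum_iu_iR_iR_i^\top$. By Proposition \ref{prop:stab} with the parameters $(\tau^2,22m)$, with conditional probability at least $1-4e^{-22m}$,
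\begin{equation}\label{eq:row}
\begin{aligned}
\Gamma_u&\succeq(1-C\delta)\Gamma-C\delta\tau^2&&\text{for all }u\in\W_{2m},\\
\Gamma_{u^*}&\preceq(1+C\delta)\Gamma+C\delta\tau^2&&\text{for some }u^*\in\W_{22Bm}.
\end{aligned}
\end{equation}
We choose $c_1$ so that $\delta_{22m}\le1$ and $C\delta\le1$. The two events involve only the clean sample. They fail with total probability at most $2e^{-m}$.

\medskip\noindent{\bf Step 3.} Let $K_0(u,w)$ be the cross matrix of the clean sample. Then
\begin{equation}\label{eq:link}
K_0(u,w)^\top K_0(u,w)=D_w^{1/2}\Gamma_uD_w^{1/2},\qquad
\mu_j\bigl(D_w^{1/2}\Gamma D_w^{1/2}\bigr)=\mu_j(FD_wF^*).
\end{equation}
Setting weights to zero cannot increase a singular value. When the weights of all outliers are zero, $K$ and $K_0$ coincide. Consequently
\[
\sigma_j(m)\ge\min_{u,w\in\W_{2m}}s_j\bigl(K_0(u,w)\bigr),\qquad
\sigma_j\bigl((22B+1)m\bigr)\le s_j\bigl(K_0(u^*,w^*)\bigr).
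\]
Let $u,w\in\W_{2m}$. Conjugate \eqref{eq:row} by the contraction $D_w^{1/2}$, then use \eqref{eq:link}, \eqref{eq:col} and the min-max principle. This gives
\[
s_j\bigl(K_0(u,w)\bigr)^2\ge(1-C\delta)\mu_j(FD_wF^*)-C\delta\tau^2\ge(1-C\delta)^2\lambda_j^2-2C\delta\tau^2 .
\]
In the same way,
\[
s_j\bigl(K_0(u^*,w^*)\bigr)^2\le(1+C\delta)^2\lambda_j^2+3C\delta\tau^2 .
\]
If $\tau_m>0$, we take $\tau=\tau_m$ and $B_1=22B+1$. If $\tau_m=0$, we take $\tau=1/p$ with $p\in\mathbb N$. With probability at least $1-2e^{-m}$ the bounds hold for infinitely many $p$, and we pass to the limit.\qed

\subsection{Proof of Proposition \ref{prop:fun}}\label{pf:fun}

Write $\delta=\delta_m$, $\eta=200B'\delta$ and $M=(B+1)m$. For $c$ small enough, $\eta\le1/10$. Here we put $Fe_l=n^{-1/2}k_{\widetilde Y_l}$ and $\Gamma=F^*F$.

\medskip\noindent{\bf Step 1.} We apply Proposition \ref{prop:stab} to the clean vectors $k_{Y_l}$, with the parameters $(\tau^2,m)$. As in the proof of Corollary \ref{cor:gram}, on the resulting event $F$ satisfies the assumptions of Lemma \ref{lem:sel} with $S=L^2$ and $\rho=\tau^2$. The corruption changes $F$ by an operator of rank at most $m$. So (c) gives $\sum_{i>6m}\mu_i(\Gamma)\le6m\tau^2$, whence
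\begin{equation}\label{eq:df}
\Tr\bigl(\Gamma(\Gamma+\rho')^{-1}\bigr)\le12m\tau^2/\rho',\qquad0<\rho'\le\tau^2 .
\end{equation}

\noindent{\bf Step 2.} We condition on $(Y_l,\widetilde Y_l)_{l\le n}$. Because the corruption is oblivious, the vectors $n^{-1/2}(k(X_i,\widetilde Y_l))_{l\le n}$ are i.i.d. They have Gram matrix $\Gamma$ and satisfy \eqref{eq:kurt}, and we observe all but at most $m$ of them. We apply Corollary \ref{cor:gram} to them twice, as permitted by \eqref{eq:df}.

With the parameters $(\eta^2\tau^2,\lceil12m/\eta^2\rceil)$ we get an estimator $\Gamma_1$ whose relative error is at most $26B'\sqrt{13}\,\delta/\eta\le1/2$. Thus $\Omega=\Gamma_1+\eta^2\tau^2$ satisfies
\[
\tfrac12(\Gamma+\eta^2\tau^2)\preceq\Omega\preceq\tfrac32(\Gamma+\eta^2\tau^2).
\]
We select $\widehat w$ by \eqref{eq:adm}, with $\rho=\tau^2$. Lemma \ref{lem:sel} then proves \eqref{eq:H}.

With the parameters $(\tau^2,12m)$ we get an estimator $\Gamma_2$ such that $\pm(\Gamma_2-\Gamma)\preceq C\delta(\Gamma+\tau^2)$. The three events used so far fail with total probability at most $12e^{-m}$.

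\medskip\noindent{\bf Step 3.} Put $V=FD_{\widehat w}^{1/2}$ and $\widehat\Gamma=D_{\widehat w}^{1/2}\Gamma_2D_{\widehat w}^{1/2}$. Let $a_1,\dots,a_n$ be orthonormal eigenvectors of $\widehat\Gamma$, with eigenvalues $\ell_1^2\ge\dots\ge\ell_n^2$, where $\ell_i\ge0$. Define
\[
\widehat f_i=Va_i/\ell_i ,
\]
and $\widehat f_i=0$ if $\ell_i=0$. These functions are determined by the observations.

Fix $j$ with $\lambda_j\ge\tau$. By homogeneity we may assume that $\lambda_j=1$. Put $\gamma=1-\lambda_{j+1}$. Since $\tau\le1$, Step 2 gives
\begin{equation}\label{eq:two}
\pm(VV^*-L^2)\preceq C\delta(L^2+1),\qquad\pm(\widehat\Gamma-V^*V)\preceq C\delta(V^*V+1).
\end{equation}
For $c$ small enough this implies $\ell_j^2\ge1/2$, $\mu_{j+1}(V^*V)\le2$ and $\pm(\widehat\Gamma-V^*V)\preceq C\delta(\widehat\Gamma+1)$. Hence the operator $U:\R^j\to L^2(\PP)$ with $Ue_i=\widehat f_i$ satisfies
\begin{equation}\label{eq:orth}
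\|U^*U-1\|\le C\delta .
\end{equation}
In particular $\|UU^*-\Pi_j\|\le C$. It is therefore enough to prove \eqref{eq:proj} when $\delta/\gamma$ is smaller than a suitable absolute constant.

Let $\varphi(x)=x/(1+x)$. Inversion reverses the operator order, so \eqref{eq:two} gives
\[
\|\varphi(VV^*)-\varphi(L^2)\|\le C\delta,\qquad\|\varphi(\widehat\Gamma)-\varphi(V^*V)\|\le C\delta .
\]
The gap between the eigenvalues of index $j$ and $j+1$ is at least $\gamma/4$ for $\varphi(L^2)$. By Weyl's inequality it is at least $\gamma/8$ for $\varphi(VV^*)$, hence also for $\varphi(V^*V)$. Let $Q$, $E$ and $\widehat E$ be the projectors onto the $j$ leading eigenvectors of $VV^*$, $V^*V$ and $\widehat\Gamma$. By the Davis--Kahan theorem \cite{DK}, a perturbation of norm $\epsilon\le g/4$ moves a leading spectral projector with gap $g$ by at most $2\epsilon/g$. Thus
\[
\|Q-\Pi_j\|+\|E-\widehat E\|\le C\delta/\gamma .
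\]
Since $(1-Q)V=V(1-E)$ and $\|V(1-E)\|^2=\mu_{j+1}(V^*V)$, we get
\[
\|(1-Q)U\|\le\|V(1-E)\|\;\|(1-E)\widehat E\|\;\ell_j^{-1}\le C\delta/\gamma .
\]
Together with \eqref{eq:orth}, this shows that the singular values of $QU$ are within $C\delta/\gamma$ of $1$. As $Q$ has rank $j$, we obtain $\|QUU^*Q-Q\|\le C\delta/\gamma$. Finally $\|UU^*-QUU^*Q\|\le C\delta/\gamma$, and \eqref{eq:proj} follows.\qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{pf:lower}

Here and in the next section we use a Gaussian identity. Let $A,A'$ be symmetric matrices of norm less than one, and let $\Lambda_A$ be the density of $\N(0,I+A)$ with respect to $\N(0,I)$. A direct integration gives
\begin{equation}\label{eq:det}
\E_{\N(0,I)}[\Lambda_A\Lambda_{A'}]=\det(I-AA')^{-1/2}.
\end{equation}
It suffices to treat the largest of the three quantities $r$, $t$ and $q$. All the distributions below live in dimension at most $r$, so that $h_j^2\le r\lambda_j^2$. They all have $1/2\le\lambda_j\le2$.

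\medskip\noindent{\bf The term $r$.} Let $p=3/\kappa$ and $\PP_\Sigma=(1-p)\boldsymbol\delta_0+p\,\N(0,\Sigma/p)$, where $\boldsymbol\delta_0$ is the point mass at the origin. This law has Gram matrix $\Sigma$ and kurtosis $\kappa$. Define
\[
\Sigma_v=
\begin{cases}
\mathrm{diag}(2I_{j-1},\,I_d+\vartheta vv^\top),\quad d=r-j+1,&\text{if }r\ge2j,\\
I_d-\vartheta vv^\top,\quad d=j,&\text{if }r<2j .
\end{cases}
\]
Here $v$ is uniform on $\{\pm d^{-1/2}\}^d$ and $\vartheta^2=d/(16np)\le1/4$. In both cases $d\ge r/2$. Let $\Sigma_0$ correspond to $v=0$. The value of $\lambda_j$ differs by $\vartheta$ between $\Sigma_v$ and $\Sigma_0$.

Let $v'$ be an independent copy of $v$. By \eqref{eq:det}, the $\chi^2$ divergence of the mixture of the $\PP_{\Sigma_v}^{\otimes2n}$ from $\PP_{\Sigma_0}^{\otimes2n}$ satisfies
\[
1+\chi^2=\E\Bigl[1-p+p\bigl(1-\vartheta^2\langle v,v'\rangle^2\bigr)^{-1/2}\Bigr]^{2n}
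\le\E e^{2np\vartheta^2\langle v,v'\rangle^2}\le\Bigl(1-\frac{4np\vartheta^2}d\Bigr)^{-1/2}=\frac2{\sqrt3}.
\]
The total variation distance is thus less than $1/5$. Under one of these distributions, the error is at least $\vartheta/2\ge c\sqrt{\kappa r/n}$ with probability at least $2/5$.

\medskip\noindent{\bf The terms $t$ and $q$.} For $0<\eta\le1/\kappa$, put $b=\sqrt{\kappa/(6\eta)}\ge2$ and
\[
\PP_0=\N(0,I_j),\qquad\PP_1=(1-\eta)\PP_0+\eta\,\N(0,bI_j).
\]
The kurtosis of $\PP_1$ is at most $3(1+\eta b^2)\le\kappa$. The two values of $\lambda_j$ differ by $\eta(b-1)\ge\frac12\sqrt{\kappa\eta/6}$.

For $\eta=t/(4n)$ we have $\PP_1^{\otimes2n}\ge(1-\eta)^{2n}\PP_0^{\otimes2n}\ge e^{-t}\PP_0^{\otimes2n}$. Under one of the two laws, the error is therefore at least half this difference with probability at least $e^{-t}/2$.

For $\eta=q/(8n)$, with probability at least $3/4$ a sample from $\PP_1$ has at most $q$ points from the second component. In that case the adversary redraws them from $\PP_0$. The observed law is within $1/4$ of $\PP_0^{\otimes2n}$ in total variation. The same conclusion then holds with probability at least $3/8$.\qed

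\subsection{Proof of Proposition \ref{prop:sep}}\label{pf:sep}

Put $N=2n$, $\vartheta=r^{-1/2}$, $\eta=q/(100N)$ and $\beta=\vartheta/\sqrt d$. The parameters $n,r,q$ are fixed and $d\to\infty$. If the constant in the statement is large enough, then
\begin{equation}\label{eq:par}
\vartheta\le\eta\le\frac12,\qquad\exp\Bigl(\vartheta^2+\frac{8N\vartheta^4}{\eta^2}\Bigr)\le1+\frac1{200}.
\end{equation}

\noindent{\bf Step 1.} We define the distributions. Draw $\zeta\sim\N(0,\beta I_d)$. Let $\PP_\zeta$ be the law of $\xi\zeta+g$, where $\xi$ is a uniform sign and $g\sim\N(0,I_d)$ is independent of it. This law has kurtosis at most $3$ and Gram matrix $I+\zeta\zeta^\top$. Its leading eigenfunction is
\[
f_1(x)=\frac{\langle\zeta,x\rangle}{\|\zeta\|\sqrt{1+\|\zeta\|^2}} .
\]
Since $\|\zeta\|^2/(\vartheta\sqrt d)\to1$ in probability, we also have, in probability,
\[
\lambda_2/\lambda_1\to0,\qquad\sum_i\lambda_i^2/\lambda_1^2\to1+r,\qquad\E\bigl[(f_1(\xi\zeta+g)-\xi)^2\bigm|\zeta\bigr]\to0 .
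\]
A deterministic rescaling of $\R^d$, which has no effect on what follows, makes $\lambda_1\to3/2$. Call $\zeta$ good if the rescaled law satisfies the constraints of the statement and the last expectation is at most $1/100$. The probability that $\zeta$ is good tends to one.

\medskip\noindent{\bf Step 2.} We define the adversary. Write the sample as $\xi_iA_i$, $i\le N$, where $A_i=\zeta+g_i$ and the $\xi_i$ are independent uniform signs. Let $T$ contain each index independently with probability $\eta$. Put $b_i=1$ for $i\notin T$ and $b_i=1-1/\eta$ for $i\in T$. Then
\[
\E b_i=0,\qquad\E b_i^2\le1/\eta,\qquad|b_i|\le1/\eta .
\]
Given $T$, consider the centered Gaussian family $(\zeta,A'_1,\dots,A'_N)$ whose $d$ coordinates are independent, each with covariance matrix
\[
\begin{pmatrix}\beta&\beta b^\top\\ \beta b&I_N+\beta\mathbf 1\mathbf 1^\top\end{pmatrix}.
\]
This matrix is positive definite once $\beta N/\eta^2<1$. The marginal law of $(\zeta,(A'_i)_{i\notin T})$ is that of $(\zeta,(A_i)_{i\notin T})$. The adversary can therefore keep $A'_i=A_i$ for $i\notin T$, draw the other $A'_i$ from their conditional law, and present the sample $(\xi_iA'_i)$.

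It does so when $|T|\le q$, and otherwise leaves the sample unchanged. The latter case has probability at most $1/100$. We analyse the experiment in which the replacement is always made, and add this probability at the end.

\medskip\noindent{\bf Step 3.} We show that the corrupted sample says almost nothing about new points. Let $x=\xi\zeta+g$ and $x'=\xi'\zeta+g'$ be two fresh independent draws from $\PP_\zeta$. Given $(T,\xi,\xi')$, and with $\zeta$ integrated out, the coordinates of $(A'_1,\dots,A'_N,x,x')$ are independent with law $\N(0,\Sigma_0+\beta\Delta_b)$, where
\[
\Sigma_0=I_{N+2}+\beta\begin{pmatrix}\mathbf 1\mathbf 1^\top&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\Delta_b=\begin{pmatrix}0&\xi b&\xi'b\\ \xi b^\top&0&\xi\xi'\\ \xi'b^\top&\xi\xi'&0\end{pmatrix}.
\]
Let $\mathrm Q_{\xi,\xi'}$ be this law averaged over $T$, and let $\mathrm Q_0=\N(0,\Sigma_0)^{\otimes d}$. Let $b'$ be an independent copy of $b$. We have $\frac12\Tr(\Delta_b\Delta_{b'})=1+2\langle b,b'\rangle$ and $d\beta^2=\vartheta^2$. As $b$ takes finitely many values, \eqref{eq:det} gives
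\[
1+\chi^2(\mathrm Q_{\xi,\xi'},\mathrm Q_0)=\E\det\bigl(I-\beta^2\Sigma_0^{-1}\Delta_b\Sigma_0^{-1}\Delta_{b'}\bigr)^{-d/2}
\;\xrightarrow[d\to\infty]{}\;e^{\vartheta^2}\Bigl(\E e^{2\vartheta^2b_1b_1'}\Bigr)^N .
\]
Now $|2\vartheta^2b_1b_1'|\le2$, and $e^y\le1+y+2y^2$ for $|y|\le2$. The last expectation is thus at most $1+8\vartheta^4/\eta^2$. By \eqref{eq:par}, for $d$ large the four $\chi^2$ divergences are at most $1/100$. The corresponding $L^1$ distances are at most $1/10$.

\medskip\noindent{\bf Step 4.} We conclude. Let
\[
R=\E\bigl[\xi\sign\widehat f(x)\bigm|\zeta,\widehat f\,\bigr],
\]
with $\sign0=1$. The signs $\xi_i$, and any randomness used by the estimator, are independent of the variables of Step 3. The two new points are independent given $(\zeta,\widehat f\,)$, and $\sum_{\xi,\xi'}\xi\xi'=0$. Therefore
\[
\E R^2=\frac14\sum_{\xi,\xi'}\xi\xi'\,\bigl(\E_{\mathrm Q_{\xi,\xi'}}-\E_{\mathrm Q_0}\bigr)\bigl[\sign\widehat f(x)\sign\widehat f(x')\bigr]\le\frac1{10}.
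\]
Suppose that $\zeta$ is good and that $\|\widehat f-\varsigma f_1\|_{L^2(\PP_\zeta)}<1/10$ for a sign $\varsigma$. Then $\widehat f(x)$ is within $1/5$ of $\varsigma\xi$ in conditional $L^2$ norm. So $\sign\widehat f(x)\neq\varsigma\xi$ with conditional probability at most $1/25$, and $R^2\ge(23/25)^2$. By Markov's inequality this event has probability at most $0.12$. Under the actual adversary it has probability at most $0.13$.

For $d$ large, $\zeta$ is good with probability at least $1/2$. Hence there is a good $\zeta$ for which the estimator is within $1/10$ of $f_1$ or $-f_1$ with probability less than $1/2$.\qed

\end{document}
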